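# Exact Stability Conditions and Regions of Convergence for the Joint Distribution of Ages of Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the joint law of the ages of information (AoI) in a network modeled as a stochastic hybrid system (SHS) with linear reset maps. Abd-Elmagid and Dhillon gave sufficient conditions under which the joint moments converge and the joint moment generating function (MGF) converges near the origin. We give necessary and sufficient conditions for every finite-state chain, ergodic or not. Stability of a set of ages reduces to a reachability test on each age separately. We determine the growth of the joint MGF at every real argument and show that its region of convergence is an explicit open polyhedron. The limit laws that can occur are exactly the multivariate phase-type laws. The results cover resets that depend on the ordering of the ages, and we prove a version for countable state spaces. As applications, we find the exact region for three bufferless queues, describe it by cuts and flows for every gossip network, and derive the joint MGF of the multi-source M/M/1 first-come-first-served (FCFS) queue.

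## I. Introduction

The AoI at a monitor is the time since the generation of the update that it holds [1]. Yates and Kaul [2] and Yates [3], building on [5], showed that the moments and MGF of an age satisfy linear differential equations when the network is driven by a finite Markov chain. Abd-Elmagid and Dhillon [4] extended this SHS method to an arbitrary set $K$ of ages. Their main theorem assumes an ergodic chain and positive solutions to a hierarchy of joint moment equations. It concludes that all joint moments converge, and that the joint MGF converges in a region governed by an unspecified constant $s_0$. This leaves open which systems are stable, where the MGF converges, and which limit laws arise. We answer these questions for all finite-state systems.

### A. Related Work

We group the closest work by method.

*SHS analysis.* For one age and an ergodic finite chain, a non-negative solution of the first-moment equations implies convergence of all moments, and of the MGF on a half-line [2], [3]. The joint theory is due to [4]. Rates that depend polynomially on the ages are treated in [6] and are outside our scope. For gossip networks, recursions are known for means [7] and for higher and pairwise joint moments and MGFs [8].

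*Probabilistic representations.* Maranzatto and Michelen [9] traced updates backward to identify the age of gossip with a first-passage time. The marginal recursions were rederived in this way in [10], which observes that the earlier gossip analyses assume stability implicitly. Our backward chain combines this tracing idea with classical time reversal [17]. The absorbing Markov chain method [11], [12] follows a tagged update forward and gives matrix-exponential and phase-type marginal laws for particular queues. Multivariate phase-type laws were introduced in [16].

*Multi-source queues.* Joint laws are known for bufferless systems [4], [13]. For the infinite-buffer FCFS queue, the mean [14] and the marginal transform [15] are known. We are not aware of an earlier joint result for that queue.

**Table I. General convergence theorems for the SHS model.**

| | [2], [3] | [4] | This paper |
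|---|---|---|---|
| Ages | one at a time | any set | any set |
| Chain | finite, ergodic | finite, ergodic | any finite chain; countable ergodic |
| Stability test | sufficient, marginal | sufficient, joint | necessary and sufficient, marginal |
| MGF region | a half-line | unspecified $s_0$ | exact |

### B. Contributions

*An exact convergence theorem.* Theorem 1 characterizes stability, identifies the limit law and the region of convergence, and gives the asymptotics of the MGF at every real argument. It makes no assumption on the finite chain.

*Optimality and extensions.* Theorem 2 gives the best moment and MGF bounds in terms of the largest conditional mean age. It also shows that every law and every polyhedron permitted by Theorem 1 occurs. Corollary 1 covers order-dependent resets, and Theorem 3 covers countable state spaces.

*Explicit regions.* Propositions 1–3 treat the queues of [4], gossip networks, and the FCFS queue.

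### C. Challenges in Obtaining Exact Conditions

The proof in [4] applies a Perron–Frobenius argument to each tensor order as a whole. Exact conditions require a finer decomposition. When the ages are traced into the past, they reach their generation times one after another. Each subset that is still being traced imposes its own constraint on the MGF argument. Without ergodicity there is a second difficulty: transient states do not affect the limit law, but they can make the MGF diverge. We therefore use both the forward equations and the reversed chain.

### D. Organization

Section II states the model, Section III the general results, and Section IV the applications. Section V concludes. The longer proofs are in the Appendix.

### E. Notations

We write $a{:}b=\{a,\dots,b\}$. For vectors indexed by $K$, put $s(Z)=\sum_{j\in Z}s_j$, $\mathbf x^{\mathbf m}=\prod_{j\in K}x_j^{m_j}$ with $0^0=1$, and $|\mathbf m|=\sum_j m_j$. Vector inequalities and $\mathbf x\wedge u=\min(\mathbf x,u)$ are coordinatewise, $s^+=\max(s,0)$, and $\mathbf e_j$ is a unit vector. A matrix is Hurwitz if all its eigenvalues have negative real parts. Theorem numbers in [4] refer to its arXiv version.

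## II. System Model and Problem Statement

### A. Network Model

The discrete state $q(t)$ is a continuous-time Markov chain on a finite set $\mathcal Q$. Transition $l$ leads from $q_l$ to $q'_l$ at rate $\lambda^{(l)}>0$. Self-transitions and parallel transitions are allowed. Let $\mathcal L'_q$ be the set of transitions into $q$, and let $d_q$ be the total rate out of $q$, including self-transitions.

The ages $x_1(t),\dots,x_n(t)$ grow at unit rate. With the convention $x_0\equiv0$, transition $l$ resets them by
$$x'_j=x_{a_l(j)},\qquad a_l:0{:}n\to0{:}n,\quad a_l(0)=0 .$$
These are exactly the reset maps $\mathbf x'=\mathbf x\mathbf A_l$ of [3], [4].

The initial law is arbitrary, subject to $0\le x_j(0)\le B$ for a constant $B$. We delete the states that cannot be reached from it, so that $\mathbb P[q(t)=q]>0$ for all $q$ and $t>0$. Let $\pi_q=\lim_{t\to\infty}\mathbb P[q(t)=q]$. The recurrent states are those with $\pi_q>0$.

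### B. Problem Statement

Fix a nonempty $K\subseteq1{:}n$ and write $\mathbf x(t)=(x_j(t))_{j\in K}$. We want the limiting behavior of $\mathbf x(t)$, of its moments $\mathbb E[\mathbf x(t)^{\mathbf m}]$, and of
$$M_t(\mathbf s)=\mathbb E\big[e^{\mathbf s\cdot\mathbf x(t)}\big],\qquad \mathbf s\in\mathbb R^K. \tag{1}$$

Theorem 1 of [4] assumes that $q(t)$ is ergodic and that the balance equations for products of $r$ ages have positive solutions for every $r\le|K|$. It asserts that the moments converge, and that $M_t(\mathbf s)$ converges whenever $s(K)<s_0$, for some $s_0>0$.

## III. Exact Joint Analysis of Age Processes

### A. The Tracing Graph and Its Differential Equations

Consider pairs $\omega=(q,\mathbf k)$ with $\mathbf k\in(0{:}n)^K$. The entry $k_j$ records where the update now at monitor $j$ was stored at an earlier time. The *live set* of $\omega$ is $Z(\omega)=\{j:k_j\ne0\}$. We call $\omega$ *dead* if this set is empty and *live* otherwise. We call it *recurrent* if $\pi_q>0$.

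For each $l\in\mathcal L'_q$, draw an arrow from $\omega$ to
$$\omega^l=\big(q_l,(a_l(k_j))_{j\in K}\big).$$
The *roots* are the pairs $(q,\boldsymbol\iota)$ with $\iota_j=j$. The *tracing graph* of $K$ consists of the vertices reachable from the roots.

Live sets can only shrink along arrows. Since recurrent classes of $q(t)$ are closed, no arrow leads from a non-recurrent vertex to a recurrent one. Define matrices on the tracing graph by
$$(\mathbf Gf)_\omega=\sum_{l\in\mathcal L'_q}\lambda^{(l)}f_{\omega^l}-d_qf_\omega,\qquad \mathbf S=\operatorname{diag}\big(s(Z(\omega))\big). \tag{2}$$

**Lemma 1.** *Let $v^{(\mathbf m)}_\omega(t)=\mathbb E[\prod_jx_{k_j}(t)^{m_j};\,q(t)=q]$ and $\phi_\omega(t)=\mathbb E[\exp(\sum_js_jx_{k_j}(t));\,q(t)=q]$. Then*
$$\dot v^{(\mathbf m)}_\omega=(\mathbf Gv^{(\mathbf m)})_\omega+\sum_{j\in Z(\omega)}m_jv^{(\mathbf m-\mathbf e_j)}_\omega, \tag{3}$$
$$\dot\phi=(\mathbf G+\mathbf S)\phi. \tag{4}$$

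*Proof.* Between transitions, $x_{k_j}$ grows at unit rate if $j\in Z(\omega)$ and equals zero otherwise. Transition $l\in\mathcal L'_q$ turns the test function of $\omega$ into that of $\omega^l$. All ages are at most $B+t$, so Dynkin's formula applies. ∎

This is [4, Lemma 1] with all tensor orders collected in one system. The corresponding balance equations at live vertices are
$$d_q\bar v^{(\mathbf m)}_\omega=\sum_{j\in Z(\omega)}m_j\bar v^{(\mathbf m-\mathbf e_j)}_\omega+\sum_{l\in\mathcal L'_q}\lambda^{(l)}\bar v^{(\mathbf m)}_{\omega^l}\qquad(\mathbf m\ne\mathbf 0), \tag{5}$$
$$d_q\bar\phi_\omega=s(Z(\omega))\bar\phi_\omega+\sum_{l\in\mathcal L'_q}\lambda^{(l)}\bar\phi_{\omega^l}. \tag{6}$$
Here $\bar v^{(\mathbf 0)}_\omega=\pi_q$ at every vertex. At dead vertices, $\bar\phi_\omega=\pi_q$ and $\bar v^{(\mathbf m)}_\omega=0$ for $\mathbf m\neq\mathbf 0$.

The *backward chain* $\hat\omega(u)$ moves on the recurrent vertices. It starts at $(q,\boldsymbol\iota)$ with probability $\pi_q$ and jumps from $\omega$ to $\omega^l$ at rate
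$$\hat\lambda^{(l)}=\lambda^{(l)}\pi_{q_l}/\pi_{q'_l}. \tag{7}$$
By stationarity, these rates sum to $d_q$. Its generator $\hat{\mathbf G}$ is thus the restriction of $\mathbf G$ to recurrent vertices, conjugated by $\operatorname{diag}(\pi_q)$. Put
$$T_j=\inf\{u:j\notin Z(\hat\omega(u))\},\qquad\mathbf T=(T_j)_{j\in K}.$$
When $\mathbf T$ is almost surely finite, put $M(\mathbf s)=\mathbb E[e^{\mathbf s\cdot\mathbf T}]$.

**Lemma 2.** *For each $u>0$, the law of $\mathbf x(t)\wedge u$ converges in total variation to that of $\mathbf T\wedge u$. If $q(0)\sim\pi$, there is for each $t$ a coupling in which $x_j(t)=T_j$ when $T_j\le t$, and $t\le x_j(t)\le t+B$ otherwise.*

*Proof.* See Appendix A. ∎

### B. Stability and the Region of Convergence

A *component* $C$ is a strongly connected component of the tracing graph. Its vertices share a live set $Z(C)$. Let $-\gamma(C)$ be the largest real eigenvalue of the block $\mathbf G_C$, and define
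$$\gamma_Z=\min\{\gamma(C):Z(C)=Z\},\qquad \min\varnothing=\infty. \tag{8}$$
Let $\gamma^{\rm r}_Z$ be the same minimum over recurrent components only.

Call an index $k$ *refreshable* if, in the tracing graph of $\{k\}$, every recurrent vertex is joined to a dead vertex by a directed path of recurrent vertices. That graph has at most $|\mathcal Q|(n+1)$ vertices, and the property does not depend on the values of the positive rates.

**Theorem 1.** *The following hold for every finite-state SHS, every initial condition as above, and every nonempty $K$.*

*(i) For every $\mathbf s\in\mathbb R^K$ there is $c>0$ such that, as $t\to\infty$,*
$$M_t(\mathbf s)\sim c\,t^{h-1}e^{\Lambda(\mathbf s)t},\qquad\Lambda(\mathbf s)=\max_{Z\subseteq K}\{s(Z)-\gamma_Z\}. \tag{9}$$
*Here $h$ is the largest number of components with $s(Z(C))-\gamma(C)=\Lambda(\mathbf s)$ that one directed path can meet.*

*(ii) The following conditions are equivalent.*

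- *(a) Every $k\in K$ is refreshable.*
- *(b) For every $k\in K$, the marginal first-moment equations, namely (5) for $\{k\}$ and $m=1$, have a finite non-negative solution.*
- *(c) $\gamma_Z>0$ for every nonempty $Z\subseteq K$.*
- *(d) $\mathbf x(t)$ converges in distribution.*
- *(e) Every joint moment of $\mathbf x(t)$ has a finite limit.*

*We call $K$ stable when they hold. Otherwise $\mathbb E[\mathbf x(t)^{\mathbf m}]\to\infty$ for every $\mathbf m\ge\mathbf 1$.*

*(iii) If $K$ is stable, the law of $\mathbf x(t)$ converges in total variation to that of $\mathbf T$. The equations (5) have a unique solution, and*
$$\mathbb E[\mathbf x(t)^{\mathbf m}]\to\mathbb E[\mathbf T^{\mathbf m}]=\sum_q\bar v^{(\mathbf m)}_{(q,\boldsymbol\iota)}.$$

*(iv) If $K$ is stable, then $M_t(\mathbf s)\to M(\mathbf s)<\infty$ if and only if $\mathbf s$ lies in*
$$\mathcal D=\{\mathbf s:\ s(Z)<\gamma_Z\text{ for all nonempty }Z\subseteq K\}. \tag{10}$$
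*On $\mathcal D$, (6) has a unique solution and $M(\mathbf s)=\sum_q\bar\phi_{(q,\boldsymbol\iota)}$.*

*(v) If $K$ is stable, then $M(\mathbf s)<\infty$ if and only if $s(Z)<\gamma^{\rm r}_Z$ for all nonempty $Z\subseteq K$. Moreover, with $\max\varnothing=0$,*
$$\gamma^{\rm r}_Z=-\lim_{u\to\infty}\frac1u\log\mathbb P[L_Z>u],\qquad L_Z=\Big(\min_{j\in Z}T_j-\max_{j\in K\setminus Z}T_j\Big)^+. \tag{11}$$
*If $q(t)$ is also ergodic, then $\gamma^{\rm r}_Z=\gamma_Z$, and $M_t(\mathbf s)\to\infty=M(\mathbf s)$ for every $\mathbf s\notin\mathcal D$.*

*Proof.* See Appendix B. ∎

**Remark 1.** Condition (b) is the $r=1$ hypothesis of [4], restricted to the ages that can feed into $K$. The hypotheses for $r\ge2$ are therefore unnecessary, as is ergodicity.

The half-space $s(K)<s_0$ in [4] also needs a correction. Let two ages be reset by independent unit-rate Poisson processes. The hypotheses of [4] hold and $\mathbf s=(1,-1)$ has $s(K)=0$, but $M(\mathbf s)=\infty$. The assertion of [4] is correct for $\mathbf s\ge\mathbf 0$.

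**Remark 2.** Without ergodicity, the regions in (iv) and (v) can differ. Suppose that an initial state is left at rate 1 for an absorbing state, in which a single age is reset at rate 2. Then $M(s)<\infty$ for $s<2$, but $M_t(s)\to M(s)$ with a finite limit only for $s<1$.

### C. Optimality

Following [16], call a law on $(0,\infty)^K$ *multivariate phase-type* if it is the law of the entrance times of a finite Markov chain into closed sets $\Gamma_j$, $j\in K$. The chain starts outside these sets and reaches each of them almost surely.

**Theorem 2.** *(i) Let $K$ be stable. Let $\Delta$ be the largest conditional mean $\bar v^{(1)}_\omega/\pi_q$ over the recurrent vertices of the tracing graphs of $\{k\}$, $k\in K$. Then*
$$\mathbb E[\mathbf T^{\mathbf m}]\le|\mathbf m|!\,\Delta^{|\mathbf m|},\qquad M(\mathbf s)\le\frac1{1-\Delta\sum_js_j^+}\quad\text{if }\sum_js_j^+<\frac1\Delta. \tag{12}$$
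*For each $\Delta>0$, one system attains equality for all $\mathbf m$ and all such $\mathbf s\ge\mathbf 0$.*

*(ii) The limit laws of stable sets in finite-state SHSs are exactly the multivariate phase-type laws. Each of them occurs with an ergodic chain.*

*(iii) For any numbers $g_Z\in(0,\infty]$, $\varnothing\ne Z\subseteq K$, with $g_K<\infty$, some ergodic SHS has $\gamma_Z=g_Z$ for all these $Z$.*

*Proof.* See Appendix C. ∎

Thus, for ergodic chains and $\mathbf s\ge\mathbf 0$, the constant in [4] can be taken to be $s_0=1/\Delta$. No larger function of $\Delta$ works.

### D. Order-Dependent Resets and Countable State Spaces

**Corollary 1.** *Let the rates and the maps $a_l$ depend also on the ordering, with ties, of $x_1,\dots,x_n$. Then Theorems 1 and 2(i) apply with this ordering included in the discrete state.*

*Proof.* The ordering is constant between transitions. Almost surely, all ages are positive just before a transition. The old ordering and the map therefore determine the new ordering, with the ages reset to zero tied for smallest. The enlarged state is a finite Markov chain, and its resets have the form of Section II. ∎

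This covers minimum and maximum resets and maximum-age-first scheduling. The enlarged chain can be reducible, which is one reason to remove ergodicity.

Now allow countably many states, transitions and ages, with $K$ finite and every $d_q<\infty$. Assume that $q(t)$ is irreducible, non-explosive and positive recurrent, with stationary law $\pi$. Assume also that $\mathbb P[q(0)=q]/\pi_q$ is bounded, as it is for a fixed initial state. The tracing graph and the backward chain are defined as before.

**Theorem 3.** *In this setting, $\mathbf x(t)$ converges in distribution if and only if $\mathbf T$ is almost surely finite. Condition (b) of Theorem 1 is sufficient for this. When $\mathbf T$ is finite, the following hold.*

*(i) For every $\mathbf m$,*
$$\mathbb E[\mathbf x(t)^{\mathbf m}]\to\mathbb E[\mathbf T^{\mathbf m}]=\sum_q\bar v^{(\mathbf m)}_{(q,\boldsymbol\iota)}\in[0,\infty],$$
*where each $\bar v^{(\mathbf m)}$ is, recursively in $\mathbf m$, the least $[0,\infty]$-valued solution of (5).*

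*(ii) For $\mathbf s\in\mathbb R^K$, $M(\mathbf s)<\infty$ if and only if (6) has a finite non-negative solution that is summable over the roots. The least such solution then sums to $M(\mathbf s)$ over the roots.*

*(iii) If $\mathbf s\ge\mathbf 0$ or $\mathbf s\le\mathbf 0$, then $M_t(\mathbf s)\to M(\mathbf s)\in(0,\infty]$.*

*Proof.* See Appendix D. ∎

**Remark 3.** Two conclusions of Theorem 1 fail for countable chains. At the epochs of a unit-rate Poisson process, resample $q$ from $\pi_q\propto q^{-3}$, $q\ge1$. At the same epochs, shift auxiliary ages by $z'_i=z_{i-1}$ with $z_0=0$, and set $x'_1=z'_{q'}$ and $x'_2=z'_{2q'}$.

Given the root state $q$, the variables $T_1$ and $T_2-T_1$ are independent sums of $q$ unit exponentials. Both ages have finite means, but $\mathbb E[T_1^2]=\infty$. For $\mathbf s=(3/2,-1)$ we have $M(\mathbf s)=\sum_q\pi_q2^q2^{-q}=1$. Yet if $q(0)\sim\pi$ and all initial ages are zero, Lemma 2 gives
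$$M_t(\mathbf s)\ge e^{t/2}\,\mathbb P[T_1>t]\to\infty,$$
because $T_1$ has a polynomial tail. So finite means need not give higher moments, and the sign restriction in (iii) cannot be dropped.

## IV. Exact Regions in Queues and Gossip Networks

In Sections IV-A and IV-C, source $j\in1{:}N$ generates updates as a Poisson process of rate $\lambda_j>0$, and one exponential server of rate $\mu$ delivers them. The age of source $j$ at the destination is $x_j$, and $K\subseteq1{:}N$. Put $\lambda_Z=\sum_{j\in Z}\lambda_j$, $\lambda=\lambda_{1:N}$ and $\rho=\lambda/\mu$.

### A. Bufferless Queues

Three disciplines are studied in [4]. An arrival at a busy server is discarded (LCFS-NP), always preempts (LCFS-PS), or preempts an update of its own source and is otherwise discarded (LCFS-SA). Define
$$\beta(z)=\tfrac12\Big(\lambda+\mu-\sqrt{(\lambda+\mu)^2-4\mu z}\Big),\qquad0\le z\le\lambda. \tag{13}$$

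**Proposition 1.** *For $N\ge2$ and each of the three disciplines,*
$$\mathcal D=\{\mathbf s:s_k<\beta(\lambda_k)\text{ for all }k\in K\}.$$

*Proof.* See Appendix E. ∎

### B. Gossip Networks

Let node $0$ be the source. Link $(i,j)$, with $i\in0{:}n$ and $j\in1{:}n$, fires at the epochs of an independent Poisson process of rate $\lambda_{ij}\ge0$ and sets $x'_j=\min(x_i,x_j)$. Assume that every node is reachable from the source through links of positive rate, and take $K=1{:}n$. For $U\subseteq1{:}n$, put
$$\operatorname{cut}(U)=\sum_{i\in(0:n)\setminus U}\ \sum_{j\in U}\lambda_{ij},\qquad\theta_Z=\min_{Z\subseteq U\subseteq1:n}\operatorname{cut}(U).$$
Call $Z$ *admissible* if every node outside $Z$ is reachable from the source by a path avoiding $Z$.

**Proposition 2.** *The set $K$ is stable, and $M(\mathbf s)<\infty$ if and only if $s(Z)<\theta_Z$ for every nonempty admissible $Z$. For $\mathbf s\ge\mathbf 0$, this holds if and only if some flow from the source, with link capacities $\lambda_{ij}$, delivers more than $s_j$ to every node $j$ simultaneously.*

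*Proof.* See Appendix F. ∎

### C. The FCFS Queue

Suppose that the server has an infinite FCFS buffer and $\rho<1$. When $s_j<\lambda_j$ for all $j\in K$, let $b_Y$, for $Y\subseteq K$, be the smaller root of
$$\mu b^2-(\lambda+\mu-s(Y))\,b+\lambda-\lambda_Y=0. \tag{14}$$
For $Y\subseteq Z\subseteq K$, put
$$\xi_{Z,Y}=s(Z)-\lambda+\mu b_Y,\qquad P_{Z,Y}=\prod_{j\in Z\setminus Y}\frac{\lambda_j}{\lambda_j-b_Ys_j}.$$
Define $c_\varnothing=1$, and determine $c_Z$ recursively for nonempty $Z$ from
$$\sum_{Y\subseteq Z}c_YP_{Z,Y}\,\xi_{Z,Y}=0. \tag{15}$$

**Proposition 3.** *The stationary joint MGF is finite if and only if $s_j<\lambda_j$ for all $j\in K$ and $s(K)<\mu-\lambda$. In that case,*
$$M(\mathbf s)=(1-\rho)\sum_{Y\subseteq K}c_YP_{K,Y}\,\frac{\mu-\xi_{K,Y}}{\mu-\lambda-\xi_{K,Y}}. \tag{16}$$

*Proof.* See Appendix G. ∎

### D. Additional Discussion

For $|K|=1$, (16) is the exponential-service case of [15, Theorem 1]. Proposition 1 gives the domains on which the formulas of [4, Theorems 2–4] are MGFs. The three disciplines have different joint laws but the same region, and it is a box. Buffering adds one joint constraint, $s(K)<\mu-\lambda$, which comes from the backlog shared by all sources.

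## V. Conclusion

For finite-state SHSs, we determined which sets of ages are stable, which joint laws they can have, and where their joint MGFs converge. Stability is a property of each age separately, while the region of convergence has one constraint for each subset of ages that can remain live. For countable ergodic chains, the balance equations remain exact when their least non-negative solutions are used. Rates that depend on the numerical values of the ages are not covered.

## Appendix

### A. Proof of Lemma 2

Read the transitions in $(t-u,t]$ from last to first, and follow the corresponding arrows from the root $(q(t),\boldsymbol\iota)$. While $j$ is live at backward time $w$, we have $x_j(t)=w+x_{k_j}(t-w)$. If $j$ leaves the live set at backward time $w$, then $x_j(t)=w$. Hence $\mathbf x(t)\wedge u$ is a function of the labeled path of $q$ on $[t-u,t]$.

If $q(t-u)\sim\pi$, a path with transitions $l_1,\dots,l_r$ has density
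$$\pi_{q_{l_1}}\prod_{i=1}^r\lambda^{(l_i)}\,e^{-\int d_{q(w)}dw}=\pi_{q'_{l_r}}\prod_{i=1}^r\hat\lambda^{(l_i)}\,e^{-\int d_{q(w)}dw}.$$
The right side is the density of the reversed path under the backward chain. Paths with no transition also have equal probabilities. Thus $\mathbf x(t)\wedge u$ has the law of $\mathbf T\wedge u$.

In general, the law of $q(t-u)$ tends to $\pi$ in total variation, which proves the first claim. Taking $u=t$ gives the coupling.

The argument also applies in the setting of Theorem 3. There the path densities have total mass one, so the backward chain is non-explosive. ∎

### B. Proof of Theorem 1

We use a standard fact about reducible matrices (compare [18]).

**Lemma 3.** *Let $\mathbf H$ be a finite matrix with non-negative off-diagonal entries. Let $f>0$ be a column vector, and let $\alpha\ge0$ be a row vector from whose support every index is reachable in the graph of $\mathbf H$. Let $\sigma_C$ be the largest real eigenvalue of the block of component $C$, and put $\Lambda=\max_C\sigma_C$. Then*
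$$\alpha e^{t\mathbf H}f\sim c\,t^{h-1}e^{\Lambda t},\qquad c>0,$$
*where $h$ is the largest number of components with $\sigma_C=\Lambda$ on one path.*

*Proof.* By Perron–Frobenius, each entry of $e^{t\mathbf H_C}$ is asymptotic to a positive multiple of $e^{\sigma_Ct}$. Apply variation of constants to the block-triangular form of $\mathbf H$. This writes $\alpha e^{t\mathbf H}f$ as a finite positive combination of convolutions of such entries, taken along chains of distinct components that start in the support of $\alpha$.

A convolution whose largest exponent is $\sigma$, occurring $r$ times, is asymptotic to a positive multiple of $t^{r-1}e^{\sigma t}$. Every path can be extended backward to start in the support of $\alpha$. Summing the terms proves the claim. ∎

*Part (i).* By (4), $\phi(t)=e^{(t-1)(\mathbf G+\mathbf S)}\phi(1)$, and $\phi(1)>0$. The MGF $M_t(\mathbf s)$ is the sum of $\phi(t)$ over the roots. The largest real eigenvalue of $(\mathbf G+\mathbf S)_C$ is $s(Z(C))-\gamma(C)$. Now apply Lemma 3.

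*The sign of $\gamma(C)$.* Taking $\mathbf s=\mathbf 0$ in (4) gives, for $\omega=(q,\mathbf k)\in C$,
$$\mathbb P[q(t+1)=q]\ge[e^{t\mathbf G_C}]_{\omega\omega}\,\mathbb P[q(1)=q].$$
If $C$ is non-recurrent, the left side tends to zero, so $\gamma(C)>0$. If $C$ is recurrent, $\mathbf G_C$ is similar to $\hat{\mathbf G}_C$, the restriction of a generator to a communicating class. Hence $\gamma(C)\ge0$, with equality exactly when $C$ is closed for the backward chain.

*Parts (ii) and (iii).* The backward chain is finite and visits each recurrent vertex with positive probability. So (c) holds exactly when it has no live closed class, that is, when $\mathbf T$ is almost surely finite. Its projection onto $(q,k_j)$ is the backward chain of $\{j\}$. Thus $T_j$ is almost surely finite exactly when $j$ is refreshable, and (a) is equivalent to (c).

Letting $u\to\infty$ in Lemma 2 shows that (d) is also equivalent to finiteness of $\mathbf T$, and that the convergence is then in total variation.

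Assume (c). The restriction of $\mathbf G$ to live vertices is Hurwitz. By induction on $|\mathbf m|$, the forcing term in (3) converges, so $v^{(\mathbf m)}(t)$ converges to the unique solution of (5). This proves (e). Applied to each singleton, it proves (b). Boundedness of the higher moments gives uniform integrability, which identifies the limits as $\mathbb E[\mathbf T^{\mathbf m}]$.

Assume (b), and put $w_\omega=\bar v^{(1)}_\omega/\pi_q$ on the recurrent vertices for $\{k\}$. Dropping the non-negative terms from non-recurrent vertices in (5) gives
$$d_qw_\omega\ge1+\sum_l\hat\lambda^{(l)}w_{\omega^l}$$
at live vertices, where the sum is over recurrent successors. Iterating over successive jumps yields
$$\mathbb E_\omega[T_k]\le w_\omega<\infty. \tag{17}$$
Hence (a) holds.

Finally, suppose that some $T_j$ is infinite with positive probability. All $T_i$ are positive, so for $\mathbf m\ge\mathbf 1$,
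$$\liminf_{t\to\infty}\mathbb E[\mathbf x(t)^{\mathbf m}]\ge\sup_u\mathbb E[(\mathbf T\wedge u)^{\mathbf m}]=\infty.$$
This proves the divergence statement and shows that (e) implies (a).

*Part (v).* Let $\mathbf H$ be the restriction of $\hat{\mathbf G}+\mathbf S$ to live recurrent vertices. Let $\alpha$ be the initial law of the backward chain, and let $b$ be the vector of its jump rates into dead vertices. Since
$$\mathbf s\cdot\mathbf T=\int_0^{\max_jT_j}s(Z(\hat\omega(u)))\,du,$$
the Feynman–Kac formula gives
$$M(\mathbf s)=\int_0^\infty\alpha e^{u\mathbf H}b\,du.$$
By stability, every live recurrent vertex leads to the support of $b$, so $e^{\mathbf H}b>0$. Lemma 3 shows that the integral is finite exactly when $s(Z(C))<\gamma(C)$ for every live recurrent component.

The variable $L_Z$ is the time spent with live set $Z$. If no recurrent vertex has this live set, both sides of (11) are infinite. Otherwise
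$$\mathbb P[L_Z>u]=\alpha_Ze^{u\hat{\mathbf G}_Z}\mathbf 1,$$
where $\hat{\mathbf G}_Z$ is the restriction to those vertices and $\alpha_Z$ is the possibly defective entrance law. Every such vertex is reachable from the support of $\alpha_Z$, so Lemma 3 gives (11).

For an ergodic chain, all vertices are recurrent. Divergence of $M_t(\mathbf s)$ outside $\mathcal D$ then follows from (iii) and Fatou's lemma.

*Part (iv).* If $\mathbf s\in\mathcal D$, the live block of $\mathbf G+\mathbf S$ is Hurwitz. At dead vertices, $\phi_\omega(t)=\mathbb P[q(t)=q]\to\pi_q$. Thus $\phi(t)$ converges to the unique solution of (6). Since $\mathcal D$ is open, $M_t((1+\varepsilon)\mathbf s)$ is bounded for some $\varepsilon>0$. Uniform integrability identifies the limit of $M_t(\mathbf s)$ as $M(\mathbf s)$.

Conversely, suppose that $M_t(\mathbf s)\to M(\mathbf s)<\infty$, while $s(Z(C))\ge\gamma(C)$ for a live component $C$. By (v), $C$ is non-recurrent. Convergence in distribution together with convergence of means makes $e^{\mathbf s\cdot\mathbf x(t)}$ uniformly integrable along integer times. Let $E_t$ be the event that $q(t)$ is transient. Since $\mathbb P[E_t]\to0$,
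$$\mathbb E[e^{\mathbf s\cdot\mathbf x(t+1)};E_t]\to0.$$

Choose $\omega\in C$ and a root $\omega_0$ from which it is reachable. Solving (4) from time $t$ on the event $E_t$ gives
$$\mathbb E[e^{\mathbf s\cdot\mathbf x(t+1)};E_t]\ge[e^{\mathbf G+\mathbf S}]_{\omega_0\omega}\,\phi_\omega(t)\ge[e^{\mathbf G+\mathbf S}]_{\omega_0\omega}\,[e^{(t-1)(\mathbf G+\mathbf S)_C}]_{\omega\omega}\,\phi_\omega(1).$$
The last expression is bounded away from zero because $s(Z(C))\ge\gamma(C)$. This is a contradiction. ∎

### C. Proof of Theorem 2

*Part (i).* We use the classical moment argument of Kac and Khas'minskii [19]. By (17), $\mathbb E_\omega[T_k]\le\Delta$. The Markov property gives
$$\mathbb E_\omega[T_k^r]=r\int_0^\infty\mathbb E_\omega\big[\mathbb E_{\hat\omega(u)}[T_k^{r-1}];\,T_k>u\big]du\le r\Delta\max_{\omega'}\mathbb E_{\omega'}[T_k^{r-1}].$$
Hence $\mathbb E[T_k^r]\le r!\Delta^r$, and Hölder's inequality gives the moment bound.

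Put $\sigma=\sum_js_j^+$. The case $\sigma=0$ is immediate. Otherwise, convexity gives
$$M(\mathbf s)\le\sum_j\frac{s_j^+}{\sigma}\,\mathbb E[e^{\sigma T_j}]\le\sum_{r\ge0}(\sigma\Delta)^r.$$
Equality holds when one Poisson process of rate $1/\Delta$ resets all ages together.

*Part (ii).* The vector $\mathbf T$ is multivariate phase-type, with $\Gamma_j=\{\omega:k_j=0\}$.

Conversely, take a chain $Y$ with rates $r_{yy'}$, initial law $\alpha$, and closed sets $\Gamma_j$. Introduce ages $z_{y,j}$ for $y\notin\Gamma_j$, and read $z_{y,j}$ as zero for $y\in\Gamma_j$. Take the support of $\alpha$ as $\mathcal Q$, with two kinds of transition.

- From every state, move to $q'$ at rate $\alpha_{q'}$, leaving the $z$'s unchanged.
- At every state and for each $y\ne y'$, make a self-transition at rate $r_{yy'}$. It sets $z'_{y,j}=z_{y',j}$ for all $j$ with $y\notin\Gamma_j$ and leaves the other $z$'s unchanged.

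At each transition, also set the output age $x_j$ to the new value of $z_{q',j}$.

The discrete chain is ergodic with stationary law $\alpha$. After the first transition, $x_j(t)=z_{q(t),j}(t)$. With zero initial ages, the $z$'s are independent of $q(\cdot)$.

When $(z_{y,j})_{j\in K}$ is traced backward, its first index moves as $Y$ started from $y$, and $j$ leaves the live set on entrance into $\Gamma_j$. By Lemma 2, its limit law is that of the entrance times given $Y(0)=y$. Averaging over $\alpha$ gives the required law.

*Part (iii).* Let the states of $Y$ be $\varnothing$ and the sets $Z$ with $g_Z<\infty$. Start at $K$. Leave each nonempty $Z$ at rate $g_Z$ for a uniformly chosen proper subset among these states. Put $\Gamma_j=\{Z:j\notin Z\}$.

Each of these sets is visited with positive probability, and its holding time is exponential with rate $g_Z$. No other set is visited. Apply (ii) and (11). ∎

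### D. Proof of Theorem 3

The first assertion follows from Lemma 2. The proof of (17) still applies because the backward chain is non-explosive, so (b) is sufficient.

Assume that $\mathbf T$ is finite. Every vertex is visited with positive probability, so $\mathbf T$ is almost surely finite from every starting vertex. We set $T_j=0$ if $j$ is not live initially.

*Moment equations.* Put $w^{(\mathbf m)}_\omega=\mathbb E_\omega[\mathbf T^{\mathbf m}]$. For $\mathbf m\ne\mathbf 0$, integrate the derivative of $\prod_j((T_j-u)^+)^{m_j}$ and apply the Markov property. This gives
$$w^{(\mathbf m)}_\omega=\mathbb E_\omega\int_0^\infty g(\hat\omega(u))\,du,\qquad g(\omega)=\sum_{j\in Z(\omega)}m_jw^{(\mathbf m-\mathbf e_j)}_\omega.$$
Conditioning on the first jump shows that $w^{(\mathbf m)}$ solves
$$d_qw_\omega=g(\omega)+\sum_l\hat\lambda^{(l)}w_{\omega^l}.$$
Any non-negative solution dominates the expected integral up to the $r$-th jump, for every $r$. It therefore dominates $w^{(\mathbf m)}$. Multiplication by $\pi_q$ gives the claim about (5).

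*MGF equations.* Let $\bar\phi_\omega=\pi_qw_\omega$ be a finite non-negative solution of (6). Then
$$(d_q-s(Z(\omega)))\,w_\omega=\sum_l\hat\lambda^{(l)}w_{\omega^l}$$
at live vertices, and $w=1$ at dead vertices. A zero of $w$ would propagate along arrows to a dead vertex. Thus $w>0$, and consequently $d_q>s(Z(\omega))$ at live vertices.

If $\tau$ is the first jump time, the equation now reads
$$w_\omega=\mathbb E_\omega\big[e^{s(Z(\omega))\tau}w_{\hat\omega(\tau)}\big].$$
Iteration and monotone convergence give $w_\omega\ge\mathbb E_\omega[e^{\mathbf s\cdot\mathbf T}]$.

Conversely, if $M(\mathbf s)<\infty$, then $\mathbb E_\omega[e^{\mathbf s\cdot\mathbf T}]$ is finite at every vertex, by the Markov property. Conditioning on the first jump shows that it solves the same equations. This proves (ii).

*Convergence.* For $\mathbf s\le\mathbf 0$, use bounded convergence. Otherwise let $f(\mathbf x)$ be $\mathbf x^{\mathbf m}$, or $e^{\mathbf s\cdot\mathbf x}$ with $\mathbf s\ge\mathbf 0$. If $\mathbb E f(\mathbf T)=\infty$, use Fatou's lemma.

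Suppose that $\mathbb E f(\mathbf T)<\infty$. For $q(0)\sim\pi$ and $t\ge1$, the coupling in Lemma 2 gives $f(\mathbf x(t))\le Cf(\mathbf T)$, with $C=(1+B)^{|\mathbf m|}$ or $C=e^{Bs(K)}$. The family $f(\mathbf x(t))$ is therefore uniformly integrable. A bounded change of density in the initial state preserves this property, and the expectations converge. ∎

### E. Proof of Proposition 1

Use the model of [4]. State $0$ is idle, and state $i$ means that source $i$ is in service. An auxiliary age $y$ records the update in service. A delivery from source $i$ sets $x'_i=y$, and every transition sets $y'=0$.

A vertex with some $k_j$ pointing to $y$ has a busy discrete state. Every arrow from it shrinks the live set. It is thus a component by itself, with $\gamma(C)=d_q\ge\mu$.

At any other vertex with live set $Z\neq\varnothing$, we have $k_j=j$ for $j\in Z$. On these vertices, $\mathbf G$ is a principal submatrix of the transpose of $\mathbf Q_Z$, the generator of $q(t)$ killed at deliveries from $Z$. We show that $\mathbf Q_Z$ has largest real eigenvalue $-\beta$, where $\beta=\beta(\lambda_Z)$ satisfies
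$$\beta^2-(\lambda+\mu)\beta+\mu\lambda_Z=0.$$
If $\lambda_Z<\lambda$, then $0<\beta<\min(\mu,\lambda_Z)$, and there are two cases.

- Under NP and SA, the component of the idle state has a positive right eigenvector with eigenvalue $-\beta$. It equals $1$ at state $0$ and $\mu/(\mu-\beta)$ at states $i\in(1{:}N)\setminus Z$. The remaining components have eigenvalue $-\mu$.
- Under PS, $\mathbf Q_Z$ is irreducible. The vector equal to $1-\beta/\lambda_Z$ on $Z$ and to $1$ elsewhere is a positive right eigenvector with eigenvalue $-\beta$.

If $\lambda_Z=\lambda$, the idle and busy blocks have decay rates $\lambda$ and $\mu$, whose minimum is $\beta(\lambda)$. In all cases, $\gamma_Z\ge\beta(\lambda_Z)>0$.

Starting at the idle root, trace back one delivery and one arrival for each source in $K\setminus\{k\}$. This reaches the idle vertex with live set $\{k\}$. Hence $\gamma_{\{k\}}=\beta(\lambda_k)$.

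Finally, $\beta$ is convex and $\beta(0)=0$, so $\sum_{k\in Z}\beta(\lambda_k)\le\beta(\lambda_Z)$. The singleton constraints in (10) therefore imply all the others. ∎

### F. Proof of Proposition 2

Corollary 1 applies. Trace $\min_{j\in Z}x_j(t)$ backward as in [7], [9]. Start with $U=Z$, add $i$ whenever a link from $i\notin U$ into $U$ fires, and stop when $i=0$. For $u<t$, the minimum exceeds $u$ exactly when this process has not stopped by time $u$.

The process is acyclic and leaves $U$ at rate $\operatorname{cut}(U)>0$. The ages are therefore tight, and Lemma 2 gives stability. By Lemma 3, the tail of $\min_{j\in Z}T_j$ has decay rate equal to the least cut of a reachable set.

For any $U\supseteq Z$, the nodes having a path to $Z$ within $U$ form a reachable set whose cut is at most $\operatorname{cut}(U)$. So this decay rate is $\theta_Z$.

Let $Z$ be admissible. With positive probability, independently of the past, a unit time interval has two properties. No link into $Z$ fires, and the links of a source-rooted tree spanning $K\setminus Z$ fire in order. At its end, the ages outside $Z$ are at most one, while those in $Z$ have grown by one. Thus, for some $c>0$,
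$$c\,\mathbb P\Big[\min_{j\in Z}T_j>u\Big]\le\mathbb P[L_Z>u]\le\mathbb P\Big[\min_{j\in Z}T_j>u\Big].$$
By (11), $\gamma^{\rm r}_Z=\theta_Z$.

If $Z$ is not admissible, it separates some $i\notin Z$ from the source. Once $i$ holds an update generated after time zero, that update has passed through $Z$, so $\min_{j\in Z}x_j(t)\le x_i(t)$. Hence $L_Z=0$ almost surely and $\gamma^{\rm r}_Z=\infty$. Theorem 1(v) proves the first claim.

Now let $\mathbf s\ge\mathbf 0$. The inequalities $s(U)<\operatorname{cut}(U)$ for all nonempty $U$ imply $s(Z)<\theta_Z$. Conversely, given $U$, let $Z\supseteq U$ consist of the nodes that cannot be reached from the source while avoiding $U$. This set is admissible, and $\operatorname{cut}(Z)\le\operatorname{cut}(U)$. Therefore
$$s(U)\le s(Z)<\theta_Z\le\operatorname{cut}(U).$$
The flow formulation is the max-flow min-cut theorem, applied to the demands $s_j+\varepsilon$ for small $\varepsilon>0$. ∎

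### G. Proof of Proposition 3

*The backward chain.* Let $q$ be the number of updates in the system, and let $y_i$ be the age of the update in position $i$. An arrival sets $y'_{q+1}=0$. Source labels are independent and do not affect service, so we may draw them at departure. For $q\ge1$, a departure with label $j$ occurs at rate $\mu\lambda_j/\lambda$ and sets $x'_j=y_1$ and $y'_i=y_{i+1}$.

Theorem 3 applies with $\pi_q=(1-\rho)\rho^q$. By (7), the backward chain inserts customers of class $j$ at position 1 at rate $\lambda_j$, and removes the customer in the highest position at rate $\mu$. It is a stationary M/M/1 FCFS queue. The variable $T_j$ is the departure time of the first class-$j$ customer to arrive after time zero.

*Necessity of $s_k<\lambda_k$.* With positive probability, this queue starts empty, every class in $K\setminus\{k\}$ has a departure by time 1, and no class-$k$ customer arrives by then. On this event the other $T_j$ are at most one, while $T_k-1$ dominates an exponential variable of rate $\lambda_k$. So $M(\mathbf s)=\infty$ if $s_k\ge\lambda_k$. From now on, assume $s_j<\lambda_j$ for all $j\in K$.

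*The roots.* We have $b_\varnothing=\rho$. For nonempty $Y$, the polynomial in (14) is non-negative at $0$. It equals $\rho s(Y)-\lambda_Y<0$ at $\rho$ and $s(Y)-\lambda_Y<0$ at $1$. Hence $0\le b_Y<\rho$, and the larger root $b'_Y$ exceeds one. It follows that $P_{Z,Y}>0$ and that, for nonempty $Y\subseteq Z$,
$$\xi_{Z,Y}<\xi_{Z,\varnothing}=s(Z)<\mu,\qquad\xi_{Z,Z}=\mu(1-b'_Z)<0. \tag{18}$$
In particular, (15) determines $c_Z$.

*A resolvent identity.* Fix a nonempty $Z\subseteq K$. Let $V_t$ be the workload of a queue fed only by the sources outside $Z$. Put
$$r=\lambda_Z-s(Z)>0,\qquad\kappa(\xi)=-\xi+(\lambda-\lambda_Z)\frac{\xi}{\mu-\xi}.$$
Substitution of (14) gives, for $Y\subseteq Z$,
$$r-\kappa(\xi_{Z,Y})=\frac{\mu}{\mu-\xi_{Z,Y}}\sum_{j\in Z\setminus Y}(\lambda_j-b_Ys_j). \tag{19}$$
This vanishes for $Y=Z$ and is positive otherwise. For $\xi=\xi_{Z,Y}$ with $Y\ne Z$, we claim that
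$$\int_0^\infty e^{-rt}\,\mathbb E_v[e^{\xi V_t}]\,dt=\frac{g(v)}{r-\kappa(\xi)},\qquad g(v)=e^{\xi v}-\frac{\xi}{\xi_{Z,Z}}e^{\xi_{Z,Z}v}. \tag{20}$$
This is the classical transient workload transform used in [15]. We verify it because $\xi$ may be positive.

Since $g'(0)=0$, the workload generator $\mathcal A$ satisfies $(r-\mathcal A)g(v)=(r-\kappa(\xi))e^{\xi v}$ for all $v\ge0$. As $\xi<\mu$, Dynkin's formula gives
$$g(v)-e^{-rt}\,\mathbb E_v[g(V_t)]=(r-\kappa(\xi))\int_0^te^{-ru}\,\mathbb E_v[e^{\xi V_u}]\,du.$$
The function $g$ is bounded below, so the integral stays bounded. Its integrand therefore tends to zero along a sequence. Since $g(v)-e^{\xi v}$ is bounded, the second term on the left tends to zero along that sequence. This proves (20).

*Induction on $Z$.* Let $F_Z(v)$ be the expectation of $\exp(\sum_{j\in Z}s_jT_j)$ given initial workload $v$ in the backward queue. We prove
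$$F_Z(v)=\sum_{Y\subseteq Z}c_YP_{Z,Y}\,e^{\xi_{Z,Y}v}. \tag{21}$$
This holds for $Z=\varnothing$. Otherwise, condition on the first arrival from $Z$, whose service time $\sigma$ is exponential with rate $\mu$:
$$F_Z(v)=\sum_{j\in Z}\lambda_j\int_0^\infty e^{-rt}\,\mathbb E_v\big[e^{s_j(V_t+\sigma)}F_{Z\setminus\{j\}}(V_t+\sigma)\big]dt.$$
Insert the induction hypothesis, and use the identities
$$s_j+\xi_{Z\setminus\{j\},Y}=\xi_{Z,Y},\qquad\lambda_jP_{Z\setminus\{j\},Y}=(\lambda_j-b_Ys_j)P_{Z,Y},\qquad\mathbb E[e^{\xi\sigma}]=\frac{\mu}{\mu-\xi}.$$
Equations (19) and (20) then give
$$F_Z(v)=\sum_{Y\subsetneq Z}c_YP_{Z,Y}\Big(e^{\xi_{Z,Y}v}-\frac{\xi_{Z,Y}}{\xi_{Z,Z}}e^{\xi_{Z,Z}v}\Big).$$
By (15), this is (21).

*Averaging over the workload.* The initial workload $W$ is zero with probability $1-\rho$ and is otherwise exponential with rate $\mu-\lambda$. By (18) and (21), $F_K(v)\sim P_{K,\varnothing}e^{s(K)v}$ as $v\to\infty$. Hence $M(\mathbf s)=\mathbb E[F_K(W)]$ is finite exactly when $s(K)<\mu-\lambda$. In that case,
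$$\mathbb E[e^{\xi W}]=(1-\rho)\frac{\mu-\xi}{\mu-\lambda-\xi}$$
for every exponent $\xi=\xi_{K,Y}$, and (16) follows. ∎

## References

[1] S. Kaul, R. Yates, and M. Gruteser, "Real-time status: How often should one update?" in *Proc. IEEE INFOCOM*, 2012.

[2] R. D. Yates and S. K. Kaul, "The age of information: Real-time status updating by multiple sources," *IEEE Trans. Inf. Theory*, vol. 65, no. 3, 2019.

[3] R. D. Yates, "The age of information in networks: Moments, distributions, and sampling," *IEEE Trans. Inf. Theory*, vol. 66, no. 9, 2020.

[4] M. A. Abd-Elmagid and H. S. Dhillon, "Joint distribution of ages of information in networks," arXiv:2205.07448, 2022; *IEEE Trans. Inf. Theory*, vol. 69, no. 9, 2023.

[5] J. P. Hespanha, "Modelling and analysis of stochastic hybrid systems," *IEE Proc. Control Theory Appl.*, vol. 153, 2006.

[6] A. Maatouk, M. Assaad, and A. Ephremides, "Age-aware stochastic hybrid systems: Stability, solutions, and applications," arXiv:2109.03919, 2021.

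[7] R. D. Yates, "Timely gossip," in *Proc. IEEE SPAWC*, 2021.

[8] M. A. Abd-Elmagid and H. S. Dhillon, "Distribution of the age of gossip in networks," *Entropy*, vol. 25, 2023.

[9] T. J. Maranzatto and M. Michelen, "Age of gossip from connective properties via first passage percolation," arXiv:2409.12710, 2024.

[10] T. J. Maranzatto and S. Ulukus, "Deriving moments in the age of gossip process from percolation," arXiv:2509.13981, 2025.

[11] N. Akar and E. O. Gamgam, "Distribution of age of information in status update systems with heterogeneous information sources: An absorbing Markov chain-based approach," *IEEE Commun. Lett.*, 2023.

[12] N. Akar and S. Ulukus, "Distribution of age of information in the Erlang loss system," arXiv:2609.39667, 2026.

[13] Y. Jiang and N. Miyoshi, "Joint performance analysis of ages of information in a multi-source pushout server," *IEEE Trans. Inf. Theory*, vol. 68, no. 2, 2022.

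[14] S. K. Kaul and R. D. Yates, "Timely updates by multiple sources: The M/M/1 queue revisited," arXiv:2002.02817, 2020.

[15] Y. Inoue and T. Takine, "Exact analysis of the age of information in the multi-source M/GI/1 queueing system," arXiv:2404.05167, 2024.

[16] D. Assaf, N. A. Langberg, T. H. Savits, and M. Shaked, "Multivariate phase-type distributions," *Oper. Res.*, vol. 32, no. 3, 1984.

[17] F. P. Kelly, *Reversibility and Stochastic Networks*. Wiley, 1979.

[18] U. G. Rothblum, "Algebraic eigenspaces of nonnegative matrices," *Linear Algebra Appl.*, vol. 12, 1975.

[19] P. J. Fitzsimmons and J. Pitman, "Kac's moment formula and the Feynman–Kac formula for additive functionals of a Markov process," *Stochastic Process. Appl.*, vol. 79, 1999.
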